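\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\Oc}{\mathbb O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Xa}{X_{\rm ad}}
\newcommand{\Ca}{\hat X_{\rm ad}}

\title{248 as you like it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all $n$ and $M$ for which a system of $n$ ordinary differential equations of order $M$ has the simple 248-dimensional algebra $E_8$ as its full algebra of Lie point symmetries. For the two noncompact real forms the condition is $n\ge56$ and $(n,M)\ne(56,3)$, and for the compact form it is $n\ge111$. Each noncompact form has locally just one system of fifty-six second-order equations, which we write down. We solve the existence problem also for the split forms of $G_2$, $F_4$, $E_6$ and $E_7$.
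\end{abstract}

\section{Introduction}

The Lie point symmetries of a smooth system
\begin{equation}\label{sys}
u_k^{(M)}=f_k(t,u,\dot u,\dots,u^{(M-1)}),\qquad k=1,\dots,n,\quad M\ge2,
\end{equation}
form an algebra of finite dimension, at most $n^2+4n+3$ for $M=2$ and $n^2+Mn+3$ for $M>2$ \cite{GG,DKM}. Nucci and Leach \cite{NL} observed that the second bound equals 248 for $(n,M)=(1,244)$, $(5,44)$ and $(7,28)$, and they listed the symmetries of the three trivial systems. These algebras have large abelian ideals and share only their dimension with $E_8$. Here we ask for $E_8$ itself.

We say that \eqref{sys} \emph{admits} $\g$ if $\g$ is a subalgebra of its point symmetries. We say that it \emph{has symmetry algebra} $\g$ if its point symmetries on every small connected open subset of its domain form an algebra isomorphic to $\g$.

\begin{theorem}\label{main}
Let $\g$ be a split exceptional simple Lie algebra or any real form of $E_8$. A system of $n$ equations of order $M\ge2$ with symmetry algebra $\g$ exists if and only if $n$ is at least the entry of Table \ref{tab1}. It may be taken analytic. For smaller $n$ no smooth system even admits $\g$, except for $G_2$ with $(n,M)=(4,3)$, where such a system admits $so(3,4)$ on some open set.
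\end{theorem}

\begin{table}[ht]
\caption{\label{tab1} The least number of equations for each algebra (vertical) and order (horizontal).}
\begin{center}
\begin{tabular}{|l||c|c|c|c|}\hline
 & $M=2$ & $M=3$ & $M=4$ & $M\ge5$\\ \hline\hline
$G_2$ split & 4&5&4&4\\ \hline
$F_4$ split & 14&15&14&14\\ \hline
$E_6$ split & 20&21&16&15\\ \hline
$E_7$ split & 32&26&27&26\\ \hline
$E_8$ noncompact & 56&57&56&56\\ \hline
$E_8$ compact & 111&111&111&111\\ \hline
\end{tabular}
\end{center}
\end{table}

The real forms of $E_8$ are the only simple real Lie algebras of dimension 248. Hence a simple 248-dimensional symmetry algebra occurs exactly when $n\ge56$ and $(n,M)\ne(56,3)$.

Much is known around this question. The symmetry dimensions just below the maximum were found in \cite{KT,KeT}, and systems of one or two equations with primitive symmetry algebras are described in \cite{KS}. The least dimensions in which the exceptional algebras act are classical. Cartan's realisation of $E_8$ in 57 variables is made explicit in \cite{GKN,The}, and The \cite{The} gave \emph{partial} differential equations with each exceptional algebra as contact symmetry algebra.

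Two of our systems describe known curves, namely the chains of an adjoint variety and the circles of the Freudenthal variety \cite{CSZ}. The geometry of chains was worked out for classical types by \v{C}ap and \v{Z}\'adn\'{\i}k \cite{CZ,Z}. Invariants of curves in flag varieties are treated in \cite{DZ} and, for $G_2$, in \cite{KL}. To our knowledge the orders which occur, the realisation with no additional symmetry for every admissible pair $(n,M)$, and the explicit system of Section \ref{explicit} are new.

In this note we first list the actions with few variables. We then find the orders which each action allows, remove all unwanted symmetries, and finally display the fifty-six equations.

\section{Few variables, few actions}

All actions are local, and $G$ is a group with Lie algebra $\g$. Let $J^r$ be the space of $r$-jets of unparametrised curves in an $(n+1)$-dimensional manifold $Y$, and let $\ell$ be the tangent line of a jet. For $M\ge2$ the bundle $J^M\to J^{M-1}$ is affine, modelled on $(TY/\ell)\otimes(\ell^*)^{\otimes M}$. A system \eqref{sys} is a local section of it, and a symmetry is a vector field whose prolongation is tangent to that section.

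A field $\xi$ \emph{fixes} the $r$-jet of $\gamma$ at $s=0$, that is, its prolongation vanishes there, if and only if
\begin{equation}\label{fix}
\xi(\gamma(s))=h(s)\gamma'(s)+O(s^{r+1})\quad\text{for some $h$ with }h(0)=0.
\end{equation}
For parametrised jets one requires $h=0$. On a product $Y\times\R^k$, $k\ge1$, we let $\g$ act trivially on the coordinates $s_1,\dots,s_k$ and take $s=s_1$ as independent variable. The stabiliser of a jet is then that of the parametrised jet in $Y$.

Our actions are algebraic, and \emph{generic} means outside a proper algebraic subset. The hypotheses of the next lemma are conditions on ranks, so we may and do check them after complexification.

\begin{lemma}\label{jets}
{\rm(a)} If the stabiliser of a generic $(M-1)$-jet fixes no $M$-jet above it, no system of order $M$ admits $\g$.

{\rm(b)} If it fixes one, there is an analytic system admitting $\g$ near a generic jet. Likewise, if generic stabilisers fix a nonzero vector of a $\g$-vector bundle over $J^r$, that bundle has nonvanishing invariant local sections.

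{\rm(c)} If the stabiliser of a generic $r$-jet, $r\ge1$, lies in a semisimple or compact subalgebra fixing its $1$-jet, then {\rm(b)} applies for all $M>r$.
\end{lemma}

\begin{proof}
(a) A symmetry fixing a jet of the domain is, above that jet, both vertical and tangent to the section. So it vanishes there.

(b) Near a generic jet the orbits have constant dimension and the fixed points of the stabilisers form a subbundle. Choose an analytic section of it along a transversal to the orbits. The orbits through its points have the same dimension as those below, so their union is an invariant local section.

(c) The subalgebra acts linearly in suitable coordinates $(t,u)$ in which the $t$-axis is the tangent line and $t=0$ is invariant. It therefore preserves the section $u^{(M)}=0$, whose value at a jet is fixed by the stabiliser of that jet.
\end{proof}

If the stabiliser of a generic $r$-jet acts trivially on $\ell$, part (b) gives an invariant nonvanishing section of $\ell^*$. We call it an \emph{arclength of order $r$}.

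A maximal subalgebra of a complex simple Lie algebra is parabolic or reductive, and Dynkin's classification gives the following numbers \cite[Ch.~6]{OV}.
\begin{center}\small
\begin{tabular}{|l||c|c|c|c|c|}\hline
 &$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\ \hline\hline
smallest nontrivial module&7&26&27&56&248\\ \hline
least reductive codimension&6&16&26&54&112\\ \hline
maximal parabolics: least codim.&5, 5&15, 15, 20&16, 16, 21, 25&27, 33&57, 78\\ \hline
\end{tabular}
\end{center}
For noncompact $\g$ let $\Xa$ be the adjoint variety, of dimension $d+1$ with $d=4,14,20,32,56$. Let $X_5$ and $X_{15}$ be the other smallest flag varieties of $G_2$ and $F_4$. Let $X_{16}$ be the Cayley plane of $E_6$; its two versions differ by an automorphism. Let $X_{27}$ be the Freudenthal variety of $E_7$. For $X=G/P$ the \emph{cone} $\hat X$ has isotropy $\p'=[\p,\p]$ and fibres over $X$ with one-dimensional fibres. For compact $E_8$ let $S$ be the 112-dimensional symmetric space with isotropy of type $E_7+A_1$.

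\begin{lemma}\label{list}
Suppose $\g$ acts nontrivially in dimension $n+1$. Then $n\ge4,14,15,26,56$ for $G_2,F_4,E_6,E_7,E_8$, and $n\ge111$ for compact $E_8$. On some open set the action is that on
\begin{itemize}
\item $\Xa$, $X_5$ or $X_{15}$, if $\g$ is of type $G_2$, $F_4$ or $E_8$ and $n=d$;
\item $X_{16}\times\R^k$, $\hat X_{16}\times\R^k$ or (for $n=20$) $\Xa$, if $\g=E_6$ and $n\le20$;
\item $X_{27}\times\R^k$ or $\hat X_{27}\times\R^k$, if $\g=E_7$ and $n\le31$.
\end{itemize}
Here $k\ge0$.
\end{lemma}

\begin{proof}
Where the orbits have maximal dimension, the isotropy is a proper subalgebra of codimension at most $n+1$, and it is reductive if $\g$ is compact. The table gives the bounds. In the listed ranges it also shows that the isotropy is a parabolic, or has codimension at most 5 in the parabolic $\p$ of $X_{16}$ or $X_{27}$.

The semisimple part of that $\p$ is $D_5$ or $E_6$, with no proper subalgebra and no nontrivial module of codimension, respectively dimension, at most 5. So the isotropy contains the semisimple part and then all of $\p'$. Thus finitely many conjugacy classes occur, and only one on a smaller open set. A transversal along which the isotropy is constant gives the product structure.
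\end{proof}

\section{Three simple geometries}\label{geom}

\subsection*{The adjoint varieties}

We begin with $\Xa$. Let $(E,H,F)$ be the $sl_2$-triple of the highest root, and let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be the eigenspace decomposition of $\ad H$. Then $\p=\g_{\ge0}$, the spaces $\g_2$ and $\g_{-2}$ are spanned by $E$ and $F$, and $\g_0=\m\oplus\R H$. Here $\m$ is semisimple and commutes with the triple.

We use the coordinates $y\mapsto\exp(y)o$, $y\in\g_-$, near the base point $o$. Translated back to $o$, the field of $\xi\in\g$ at $y$ is the $\g_-$-component of $e^{-\ad y}\xi$. On $\g_{-1}$ we define a symplectic form, a cubic map and an $\m$-invariant quartic by
\begin{equation}\label{TQ}
[v,w]=\omega(v,w)F,\qquad T(w)=\tfrac13\ad_w^3E,\qquad Q(w)F=\tfrac1{12}\ad_w^4E .
\end{equation}
The computation \eqref{sl3} below shows that $Q\ne0$.

Since $[\p,F]+\p=\g$, a generic velocity is conjugate to $F$. An element $Z\in\g_2$ has zero linear part at $o$ and equals $\frac12s^2[F,[F,Z]]+O(s^3)$ along a curve with this velocity. These leading terms fill $\g_{-2}$. So a generic parametrised 2-jet is conjugate to that of $y=sF+s^2a$, with $a\in\g_{-1}$ generic. From $[F,[F,E]]=-2F$ and $[F,[a,E]]=[a,[F,E]]=-a$ we obtain, on every curve with this 2-jet,
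\begin{equation}\label{Eshift}
E(y(s))=-s^2F-s^3a+O(s^4)=-s^2y'(s)+s^3a+O(s^4).
\end{equation}
Thus $E$ fixes the unparametrised 2-jet and no 3-jet above it. Consequently \emph{no third-order system on $\Xa$ admits $\g$}. This paragraph applies verbatim to $X_{15}$, whose grading is defined by the triple of the highest short root.

The stabiliser of the direction $F$ is $\g_0\oplus\g_2$. It preserves the curve $\exp(sF)o$, whose translates are the \emph{chains}. They are therefore the solutions of an invariant second-order system. No other such system exists, because $H$ has weight 3 on $\g_{-1}\otimes(\g_{-2}^*)^{\otimes2}$.

Now let $y=sF+s^2a+s^3b$ with $a,b\in\g_{-1}$ and $Q(a)\ne0$, and let $\xi=D+\alpha H+\beta E$ with $D\in\m$. By \eqref{fix} and \eqref{Eshift}, $\xi$ fixes the 2-jet when the first of the equations
\[
[D,a]=-3\alpha a,\qquad [D,b]=-5\alpha b-\beta a
\]
holds, and the 3-jet when both hold. Applying $dQ_a$ to the first gives $\alpha=0$. Then $D$ fixes $a$ and preserves the linear form $dQ_a$, so the second gives $\beta=0$. Hence the stabiliser of a generic 3-jet lies in $\m$. So does that of a generic parametrised 2-jet, for which $h=0$ forces $\alpha=\beta=0$.

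On the cone we have $\p'=\m\oplus\g_1\oplus\g_2$. The groups $\exp\g_1$ and $\exp\g_2$ remove the $\g_{-1}$- and $H$-components of a generic velocity in $\g/\p'$. The stabiliser of the remaining multiple of $F$, or of its direction, is $\m$. Lemma \ref{jets} now gives:

\medskip\noindent{\bf (A)} \emph{Invariant systems exist on $\Xa$ exactly for $M\ne3$. For $k\ge1$ they exist on $\Xa\times\R^k$ for $M\ge3$ and on $\Ca\times\R^k$ for $M\ge2$. There is an arclength of order $2$ on $\Xa$.}

\subsection*{The Freudenthal variety}

For $X=X_{27}$ or $X_{16}$ we have $\g=\g_{-1}\oplus\g_0\oplus\g_1$, with coordinates $x\in\g_{-1}$. An element $Z\in\g_1$ acts as a quadratic field $Z(x)$. On $\hat X$ it acquires the term $\kappa(Z,x)\partial_\rho$, where $\kappa$ is the Killing form and $\rho$ a suitably scaled fibre coordinate.

\begin{lemma}\label{obs}
Suppose that a generic parametrised $(M-1)$-jet in $X$ is conjugate to that of a curve $x(s)$ with $x(0)=0$. Suppose also that some $Z\in\g_1$ satisfies $\kappa(Z,x(s))=0$ and $Z(x(s))=s^Mw+O(s^{M+1})$, where $w$ is not a multiple of $x'(0)$. Then no system of order $M$ on $X\times\R^k$ or $\hat X\times\R^k$, $k\ge0$, admits $\g$.
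\end{lemma}

\begin{proof}
The field $Z$ fixes the $(M-1)$-jet of every curve lying over $x(s)$. As $Z(x)$ is quadratic, changing the curve at order $s^M$ does not change the term $s^Mw$. So \eqref{fix} fails for $r=M$, and Lemma \ref{jets}(a) applies.
\end{proof}

For $X_{27}$ the space $\g_{-1}$ is the Albert algebra, $\g_0$ is its structure algebra, and $Z(x)=2x(xZ)-x^2Z$ \cite{Loos}. A generic velocity is conjugate to the unit $1$, whose stabiliser in $\g_0$ is $\mathfrak f_4$. Along a curve with this velocity $Z(x(s))=s^2Z+O(s^3)$. Hence a generic parametrised 2-jet is conjugate to that of the line $x=s1$, and its stabiliser is $\mathfrak f_4$. Lemma \ref{obs}, with $Z\neq0$ traceless, excludes $M=2$.

The unparametrised 2-jet of the line is fixed by the fields $\xi=Dx+\alpha x+\beta x^2$, $D\in\mathfrak f_4$, and by no others. They preserve the line, so an invariant third-order system exists. For $x=s1+s^3b+s^4c$, with $b$ and $c$ traceless,
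\[
\xi(x)-(\alpha s+\beta s^2)x'=s^3(Db-2\alpha b)+s^4(Dc-3\alpha c-\beta b)+O(s^5).
\]
For $b\ne0$ the field $x^2$ fixes the 3-jet and no 4-jet above it. Now let $\tr b^2\ne0$, and recall that $D$ is skew for the trace form. Pairing the two coefficients with $b$ shows that $\alpha=0$ if $\xi$ fixes the 3-jet, and that also $\beta=0$ if it fixes the 4-jet. We conclude:

\medskip\noindent{\bf (B)} \emph{Invariant systems exist on $X_{27}$ exactly for $M=3$ and $M\ge5$, and on $X_{27}\times\R^k$, $k\ge1$, for $M\ge3$. No product $X_{27}\times\R^k$ or $\hat X_{27}\times\R^k$ carries one of order $2$. There is an arclength of order $3$ on $X_{27}$.}

\subsection*{The Cayley plane}

Here $\g=\mathfrak{der}\,\Oc\oplus(sl_3\otimes\Oc)$, where $\mathfrak{der}\,\Oc$ is of type $G_2$. It acts on the Hermitian $3\times3$ octonion matrices of rank one, and we use the affine coordinates $(x,y)\in\Oc^2$ \cite{Baez}. The points with scalar coordinates form an ordinary projective plane, fixed pointwise by $\mathfrak{der}\,\Oc$. At such a point the field of $N\otimes z$ is $z$ times the projective field of $N\in sl_3$, since the calculation involves a single octonion.

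Consider the conic $c(s)=(s,s^2)$. If a matrix multiplies $(1,s,s^2)$ by a function $\lambda(s)$ modulo $s^4$, then $\lambda$, $s\lambda$ and $s^2\lambda$ have no cubic term, and the matrix is scalar. So $sl_3$ maps isomorphically onto the 8-dimensional tangent space to the parametrised plane 3-jets at that of $c$. Tensoring with $\Oc$, we see that the parametrised 3-jet of $c$ has an open orbit under $\g$, with stabiliser $\mathfrak{der}\,\Oc$.

Put $\mathcal E=x\partial_x+y\partial_y$ and let $z\ne0$ be an imaginary octonion. The elements $x\mathcal E\otimes z$ and $y\mathcal E\otimes z$ lie in $\g_1$. They are $\kappa$-orthogonal to $c(s)$, by invariance under $\mathfrak{der}\,\Oc$. Their leading terms along $c$ are $s^2(z,0)$ and $s^3(z,0)$. So Lemma \ref{obs} excludes $M=2$ and $M=3$.

The stabiliser of the unparametrised 3-jet of $c$ is spanned by $\mathfrak{der}\,\Oc$ and the fields
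\[
\xi_1=x\partial_x+2y\partial_y,\qquad \xi_2=(2x^2-y)\partial_x+2xy\partial_y,\qquad \xi_3=y\mathcal E
\]
of $sl_3$. Along $c$ these equal $sc'$, $s^2c'$ and $s^3c'-(0,s^4)$. The 4-jets above it are those of $c(s)+s^4(p,q+r)$, with $p,q$ imaginary and $r$ scalar. For $D\in\mathfrak{der}\,\Oc$, condition \eqref{fix} says that $D+\alpha\xi_1+\beta\xi_2+\delta\xi_3$ fixes such a jet if and only if
\[
Dq=2\alpha q,\qquad Dp=3\alpha p+\beta q,\qquad \delta=-2\alpha r .
\]
Thus $\xi_3$ fixes none. If $q$ has nonzero norm, pairing with $q$ gives $\alpha=\beta=\delta=0$. We conclude:

\medskip\noindent{\bf (C)} \emph{Invariant systems exist on $X_{16}$ exactly for $M\ge5$, and on $X_{16}\times\R^k$, $k\ge1$, for $M\ge4$. No product $X_{16}\times\R^k$ or $\hat X_{16}\times\R^k$ carries one of order $2$ or $3$. There is an arclength of order $4$ on $X_{16}$.}

\subsection*{The lower bounds}

One case remains, that of third-order systems on the quadric $X_5$ of null lines in the 7-dimensional module of $G_2$. A generic 2-jet is that of the conic cut out by a generic 3-space $\Pi$, at a null line $\lambda\subset\Pi$. These conics are the conformal circles, which solve a third-order system admitting $so(3,4)$.

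Take a non-null vector $\chi$ orthogonal to $\Pi$ and to the cross products $\Pi\times\Pi$. Then $\chi\times\Pi$ is orthogonal to $\Pi$. The algebra $so(\Pi)$, acting equally on these two spaces and trivially on $\chi$, lies in the stabiliser $sl_3$ of $\chi$ in $G_2$.

Take an element of $so(\Pi)$ with weights $1,0,-1$ on $\Pi$ and weight 1 on $\lambda$. It fixes the jets of the conic at $\lambda$. It has weight $-1$ on $\ell$ and weights $0,-1,-1,-2$ on $TY/\ell=\operatorname{Hom}(\lambda,\Pi^\perp)$. Its weights on the fibre of $J^3\to J^2$ are therefore $3,2,2,1$, in agreement with \cite[\S1.2]{KL}, and it fixes no other 3-jet. So near a generic jet the only invariant system is that of the circles.

Together with Lemma \ref{list}, (A), (B), (C) and the remark on $X_{15}$, this proves every nonexistence assertion of Theorem \ref{main}.

\section{No further symmetries}

In this section $L$ is a finite-dimensional algebra of vector fields on a small connected open set, and $L$ contains $\g$. The letter $X$ denotes $\Xa$, $X_{16}$ or $X_{27}$.

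\begin{lemma}\label{flag}
On $X\times\R^k$ we have $L=\g\oplus\mathfrak c$, where $\mathfrak c$ consists of vector fields on $\R^k$. In particular $L=\g$ if $k=0$.
\end{lemma}

\begin{proof}
Complexify, and let $W\subset L$ be an irreducible $\g$-submodule. For fixed $s\in\R^k$, evaluation at $(o,s)$ is a $\p$-homomorphism $W\to\g/\p\oplus\mathbb C^k$. By transitivity it determines the fields of $W$ along $X\times\{s\}$.

On the complex variety $X$ the global holomorphic functions are constant and the global vector fields are $\g$ \cite{Dem}. By Frobenius reciprocity, $\operatorname{Hom}_\p(W,\mathbb C)$ vanishes unless $W$ is trivial. Likewise $\operatorname{Hom}_\p(W,\g/\p)$ vanishes unless $W\cong\g$, in which case it has dimension one. So $W$ is spanned by a field on $\R^k$, or $W=\varphi(s)\g$.

The functions $\varphi$ with $\varphi\g\subset L$ form a finite-dimensional space. It is closed under multiplication, since $[\varphi\xi,\psi\eta]=\varphi\psi[\xi,\eta]$. Each $\varphi$ therefore satisfies a polynomial equation and is constant.
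\end{proof}

\begin{lemma}\label{cone}
On $S$ we have $L=\g$. On $\Ca$ and $\hat X_{27}$ the algebra $L$ is spanned by $\g$ and by vertical fields, that is, fields tangent to the fibres over $X$.
\end{lemma}

\begin{proof}
Call the space $Y$ and complexify. The isotropy $L_0$ of $L$ contains no nonzero ideal, and $L=\g+L_0$. We first show that if $L_0$ is maximal in $L$, then $L=\g$.

If $L$ is not simple, it has an ideal $\mathfrak a$ complementary to $L_0$, by a classical argument of Morozov. Indeed, take a nonzero abelian ideal if there is one, and otherwise write $L=\mathfrak a\oplus\mathfrak a'$ with nonzero ideals. By maximality each nonzero ideal spans $L$ together with $L_0$. Hence $\mathfrak a\cap L_0$ is an ideal and is zero. Now $\dim\mathfrak a=\dim Y$ is less than the dimension of any nontrivial $\g$-module, so $[\g,\mathfrak a]=0$. The isotropy of $\g$ then acts trivially on the tangent space, which is false.

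Suppose that $L$ is simple and larger than $\g$. A classical algebra with natural module of dimension $m\ge7$ has no proper subalgebra of codimension below $m-2$. The table before Lemma \ref{list} then leaves two possibilities. Either $G_2$ lies in $so_7$, $so_8$ or $sl_7$, acting on a projective or affine 6-quadric or on $\mathbb P^6$, or $F_4\subset E_6$ acts on $X_{16}$. In these cases the open orbit of $\g$ has isotropy $sl_3$ or $so_9$, whereas $\p'$ is not reductive. This proves the claim.

Any subalgebra $L'\supset L_0$ equals $(L'\cap\g)+L_0$. On $S$ the isotropy of $\g$ is maximal, hence so is $L_0$, and $L=\g$.

On a cone $\p'$ is not maximal in $\g$, so by the claim $L_0$ is not maximal in $L$. Take $L'$ strictly between them. The only vectors of $\g/\p'$ killed by the nilradical of $\p$ are those of $\p/\p'$. So $L'\cap\g$ contains $\p$ and equals it. Thus $L_0$ preserves the vertical direction and $L$ projects to $X$. By Lemma \ref{flag} its projection is $\g$.
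\end{proof}

\begin{lemma}\label{pole}
Let $f_0$ be an invariant analytic system on $\Omega\subset J^{M-1}$, where $\Omega$ has connected fibres over the base. Let $V$ be a nonvanishing invariant analytic section of the model bundle. Let $R_i$ be invariant analytic functions on $\Omega$ whose zero sets are disjoint and cut every fibre in a nonempty regular hypersurface. Then
\[
f=f_0+V\sum_i 1/R_i
\]
admits $\g$, and every local symmetry of $f$ is tangent to each hypersurface $R_i=0$.
\end{lemma}

\begin{proof}
Invariance is clear. For a prolonged field $\xi$ the determining equation is $\xi(f)=\mathsf Af+\mathsf B$, where $\mathsf A$ and $\mathsf B$ are polynomial in $\dot u,\dots,u^{(M-1)}$. If it holds on an open part of a fibre, it holds on the whole fibre by analyticity. Its only term with a double pole on $R_i=0$ is $-V\xi(R_i)/R_i^2$. Hence $\xi(R_i)=0$ there.
\end{proof}

We can now construct the systems. Below, $L$ is the full symmetry algebra and $f_0$ is an invariant system given by (A), (B) or (C). On $S$ and $S\times\R^k$ all stabilisers are compact, so $f_0$ exists for every $M\ge2$ by Lemma \ref{jets}(c).

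\medskip\noindent{\bf (i) The spaces $X$ and $S$.} Every invariant system has $L=\g$, by Lemmas \ref{flag} and \ref{cone}.

\medskip\noindent{\bf (ii) The spaces $X\times\R^k$ with $k\ge2$, and $\Ca\times\R^k$ and $S\times\R^k$ with $k\ge1$.} Each carries an invariant form $\Theta$ of degree $e=1$ or $2$. In the first case it is $ds_2$. In the second it is the one-form $\theta$ equal to $\kappa(E,\cdot)$ at the base point, and $d\theta$ is symplectic on $\Ca$. In the third it is the metric of $S$.

Normalise the velocity $\gamma'$ by $s_1'=1$, and let $V$ be its component along the first factor. Apply Lemma \ref{pole} with
\[
R_i=\Theta(\gamma')-a_i,\qquad i=1,\dots,k+3.
\]
Here $a_1,a_2,a_3$ are constants and $a_{3+j}$ is $s_j$ plus a constant. We take the constants distinct and close to a generic value of $\Theta(\gamma')$, and the base a small neighbourhood of a point with $s=0$.

A symmetry $\xi$ preserves the zero cone of each irreducible form $\Theta_i=\Theta-a_i\,ds_1^e$, so $\mathcal L_\xi\Theta_i=\lambda_i\Theta_i$. The unique linear relation between $\Theta_1,\Theta_2,\Theta_3$ forces $\lambda_1=\lambda_2=\lambda_3=:\lambda$. Hence $\mathcal L_\xi\Theta=\lambda\Theta$ and $\mathcal L_\xi ds_1^e=\lambda\,ds_1^e$. Then
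\[
\mathcal L_\xi\Theta_{3+j}=\lambda\Theta_{3+j}-\xi(s_j)\,ds_1^e ,
\]
which gives $\xi(s_j)=0$ for all $j$. It follows that $\lambda=0$ and $\mathcal L_\xi\Theta=0$.

On $X\times\R^k$ Lemma \ref{flag} now gives $L=\g$. In the other two cases $\xi$ preserves the kernel of $d\theta$ or of the metric, which is the tangent space of $\R^k$. So $\xi$ is a field on the first factor, and Lemma \ref{cone} applies. On the cone, $\varphi$ times the Euler field multiplies $\theta$ by $\varphi$, so no nonzero vertical field preserves $\theta$. Again $L=\g$.

\medskip\noindent{\bf (iii) The space $X\times\R$, when $X$ has an arclength $\sigma$ of order less than $M$.} Put $I=\sigma(\gamma')$ and take $V$ as in (ii). Apply Lemma \ref{pole} with $R_1=I-a_1$ and $R_2=I-a_2-s$, where $a_1\ne0$ and $a_2\neq a_1$ are constants. By Lemma \ref{flag} we need only consider a field $h(s)\partial_s$, whose prolongation sends $I$ to $-h'I$. Tangency to $R_1=0$ gives $h'=0$, and tangency to $R_2=0$ then gives $h=0$.

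\medskip\noindent{\bf (iv) The space $X_{16}\times\R$ with $M=4$.} Let $\Gamma$ be the graph of a parametrised arc, without flexes, of a smooth cubic in the scalar plane. Its 3-jets are $SL_3$-conjugate to that of $c$. So they form a transversal to the orbits, and their stabiliser $\mathfrak{der}\,\Oc$ fixes $\Gamma$ pointwise. The $G$-translates of $\Gamma$ are therefore the solutions of an invariant fourth-order system.

The flow of a symmetry $h(s)\partial_s$ reparametrises the arc into another solution in the scalar plane. That solution has a 3-jet in common with an $SL_3$-translate of $\Gamma$, so the two coincide. If $h\ne0$ we obtain infinitely many projective automorphisms of a smooth cubic, which is impossible. By Lemma \ref{flag}, $L=\g$.

\medskip\noindent{\bf (v) The cones $\Ca$ with $M=2$ and $\hat X_{27}$ with $M=3$.} Let $\Sigma$ be the surface in the cone over the chain $\exp(sF)o$, respectively over the line $x=s1$. It is an orbit of $sl_2=\langle E,H,F\rangle$, respectively $\langle1,x,x^2\rangle$, with nilpotent isotropy. Locally it is thus the standard plane of $sl_2$. Write the linear coordinates of this plane as $(1/u,t/u)$, so that the fibres over $X$ are $t=\text{const}$. The basic differential invariant of $sl_2$ is then $u^3\ddot u$.

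We shall arrange that every vertical symmetry preserves an equation
\begin{equation}\label{EP}
\ddot u=a\,u^{-3},\qquad a\ne0,
\end{equation}
on $\Sigma$. For a field $\varphi(t,u)\partial_u$ this means
\[
\varphi_{tt}+2\varphi_{tu}\dot u+\varphi_{uu}\dot u^2+a\varphi_uu^{-3}+3a\varphi u^{-4}=0 .
\]
Hence $\varphi=\alpha u+\beta(t)$ with $\ddot\beta+4a\alpha u^{-3}+3a\beta u^{-4}=0$, and so $\varphi=0$. The same holds on the translates of $\Sigma$, which cover the cone. Lemma \ref{cone} then gives $L=\g$.

On $\Ca$ take the orbit of the base point under $\exp s(F+E)$. Its 1-jet has an open orbit and stabiliser $\m$, which fixes the curve pointwise. So its translates solve an invariant second-order system. In $\Sigma$ the curve is $u^2=1-t^2$, and the system induces \eqref{EP} with $a=-1$.

On $\hat X_{27}$ a generic 2-jet is conjugate to the jet of a curve in $\Sigma$. Its stabiliser lies in $\mathfrak f_4\oplus\langle x,x^2\rangle$. Since $\mathfrak f_4$ fixes $\Sigma$ pointwise and $sl_2$ acts locally freely on generic 1-jets of the plane, the stabiliser is $\mathfrak f_4$. The orbits therefore have dimension 81 in the 82-dimensional space $J^2$. They are the level sets of an invariant $I$, which we may take to restrict to $u^3\ddot u$ on jets in $\Sigma$. As $\mathfrak f_4$ fixes $T\Sigma/\ell$, Lemma \ref{jets} supplies both a third-order system $f_0$ and a section $V$. Lemma \ref{pole} with $R_1=I-a$ gives the required system.

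\medskip
These constructions cover every pair in Theorem \ref{main}, as the following list shows, and the proof is complete.
\begin{center}\small
\begin{tabular}{|l|l||l|l|l|}\hline
algebra & order & \multicolumn{3}{c|}{number of equations and construction}\\ \hline\hline
noncompact & $2$ & $d$ (i) & $d+1$ (v) & $\ge d+2$ (ii)\\ \hline
noncompact, not $E_7$ & $3$ & & $d+1$ (iii) & $\ge d+2$ (ii)\\ \hline
$G_2$, $F_4$, noncompact $E_8$ & $\ge4$ & $d$ (i) & $d+1$ (iii) & $\ge d+2$ (ii)\\ \hline
$E_6$ & $4$ & & 16 (iv) & $\ge17$ (ii)\\ \hline
$E_6$ & $\ge5$ & 15 (i) & 16 (iii) & $\ge17$ (ii)\\ \hline
$E_7$ & $3$ & 26 (i) & 27 (v) & $\ge28$ (ii)\\ \hline
$E_7$ & $4$ & & 27 (iii) & $\ge28$ (ii)\\ \hline
$E_7$ & $\ge5$ & 26 (i) & 27 (iii) & $\ge28$ (ii)\\ \hline
compact $E_8$ & $\ge2$ & 111 (i) & 112 (ii) & $\ge113$ (ii)\\ \hline
\end{tabular}
\end{center}

\section{Fifty-six equations}\label{explicit}

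Let $\mathbb J$ be the 27-dimensional algebra of Hermitian $3\times3$ matrices over the octonions or the split octonions. Write $N$ for its determinant, $(A,B)$ for its trace form and $A^\#$ for the adjugate, and put $A\times B=(A+B)^\#-A^\#-B^\#$. The dependent variables are
\[
x=(\alpha,\beta,A,B)\in\R\oplus\R\oplus\mathbb J\oplus\mathbb J .
\]
With $\Delta=\alpha\beta-(A,B)$ put
\begin{align}
\omega(x,\tilde x)&=\alpha\tilde\beta-\beta\tilde\alpha+(A,\tilde B)-(B,\tilde A),\label{om}\\
Q(x)&=\tfrac12\Delta^2+2\alpha N(A)+2\beta N(B)-2(A^\#,B^\#).\label{Q}
\end{align}
Define $T$ by $\omega(v,T(x))=dQ_x(v)$. Explicitly,
\begin{multline*}
T(x)=\bigl(-\Delta\alpha-2N(B),\ \ \Delta\beta+2N(A),\\
\Delta A-2\beta B^\#+2B\times A^\#,\ \ -\Delta B+2\alpha A^\#-2A\times B^\#\bigr).
\end{multline*}

\begin{theorem}
The system of fifty-six equations
\begin{equation}\label{E8}
\ddot x=\frac{2\,T(\dot x)-\omega\bigl(x,T(\dot x)\bigr)\,\dot x}{2-\omega(x,\dot x)}
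\end{equation}
has symmetry algebra $E_{8(8)}$ for the split octonions and $E_{8(-24)}$ for the division octonions. Every system of fifty-six second-order equations admitting a real form of $E_8$ is, on some open set, point equivalent to one of these two.
\end{theorem}

\begin{proof}
We first identify these $\omega$, $Q$ and $T$ with those of \eqref{TQ}. The $\m$-module $\g_{-1}$ is Freudenthal's module $\R^2\oplus\mathbb J^2$ \cite{GKN,Kr}. Its invariant skew form and quartic are unique up to factors and are given by \eqref{om} and \eqref{Q}. Rescaling $E$ and $F$ reciprocally, we make the two skew forms equal.

The vectors $(1,0,0,0)$ and $(0,1,0,0)$ are root vectors of two long roots whose sum is the lowest root. So they lie in a subalgebra $sl_3$, in which they are the matrix units $e_{32}$ and $e_{21}$, with $F=e_{31}$ and $E=e_{13}$. For $w=\alpha e_{32}+\beta e_{21}$ one finds
\begin{equation}\label{sl3}
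\ad_w^3E=3\alpha\beta(\beta e_{21}-\alpha e_{32}),\qquad \ad_w^4E=6\alpha^2\beta^2F .
\end{equation}
Both quartics equal $\frac12\alpha^2\beta^2$ on this plane, so they agree.

Further, $[\ad_v,\ad_w]=\omega(v,w)\ad_F$, and $\ad_F$ commutes with $\ad_w$ and kills $\ad_w^2E$. The derivative of $\ad_w^4E$ in the direction $v$ is therefore $4\ad_v\ad_w^3E$. This says that $dQ_w(v)=\omega(v,T(w))$, so the two cubic maps agree as well.

Next we derive the equation of the chains in the coordinates $y=x+tF$. Along a curve,
\[
\exp(-y)\,\frac{d}{dt}\exp(y)=\vartheta F+\dot x,\qquad \vartheta=1-\tfrac12\omega(x,\dot x).
\]
Put $d\tau=\vartheta\,dt$, $w=\dot x/\vartheta$ and $Z=[w,E]$, so that $[Z,F]=w$. For $g=\exp(y)\exp(Z)$, with a prime denoting $d/d\tau$,
\[
g^{-1}g'=e^{-\ad Z}(F+w)+Z'-\tfrac12[Z,Z'] .
\]
The $\g_{-1}$-component vanishes and the $\g_1$-component is $Z'+\frac13[Z,[Z,w]]$. Bracketing with $F$ is injective on $\g_1$ and turns the latter into $w'-T(w)$.

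If $w'=T(w)$, then $g^{-1}g'$ lies in $sl_2\oplus\m$, and so the curve is a chain. There is one chain in each direction with $\vartheta\neq0$, so this is the system of the chains. In terms of $t$ it reads
\[
\vartheta\ddot x-\dot\vartheta\dot x=T(\dot x).
\]
Since $\dot\vartheta=-\frac12\omega(x,\ddot x)$, applying $-\frac12\omega(x,\cdot)$ gives $\dot\vartheta=-\frac12\omega(x,T(\dot x))$. This yields \eqref{E8}.

Its symmetry algebra is $\g$ by Lemma \ref{flag}. The last assertion follows from Lemma \ref{list} and the uniqueness of the invariant second-order system on $\Xa$.
\end{proof}

The 248 symmetries of \eqref{E8} are the polynomial vector fields
\[
\Gamma_\xi(y)=\bigl(1+\tfrac12\ad y\bigr)\bigl(e^{-\ad y}\xi\bigr)_-,\qquad y=x+tF,\quad \xi\in\g,
\]
where the subscript denotes the component in $\g_{-2}\oplus\g_{-1}$.

\section{Conclusion}

We have found every number of equations and every order for which $E_8$, in any real form, is the algebra of Lie point symmetries of a system \eqref{sys}, and we have done the same for the other split exceptional algebras. In particular a second-order system can have a simple 248-dimensional symmetry algebra, although no second-order system of maximal symmetry has that dimension \cite{NL}.

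Note that the derivation of \eqref{E8} does not depend on the type. Replace $\mathbb J$ by $\R$, with $N(A)=A^3$, $A^\#=A^2$ and $(A,B)=3AB$, or by the Hermitian $3\times3$ matrices over the reals, the split complex numbers or the split quaternions. The same formula then gives second-order systems of 4, 14, 20 and 32 equations with symmetry algebras $G_2$, $F_4$, $E_6$ and $E_7$, and by Table \ref{tab1} none can be shortened. We have not treated the remaining real forms of these four algebras, nor systems of mixed order.

\end{document}
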